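\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Sumsets of Subsets and the Product Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellenberg proved that every sumset $S+T$ in $\F_q^n$ equals
$(S'+T)\cup(S+T')$ for some $S'\subset S$ and $T'\subset T$ of exponentially
small density in $\F_q^n$. We derive this theorem, with the same bound and for
every $q$, from a one-line identity in the group algebra and a comparison of
dimensions.
\end{abstract}

The method of Croot, Lev, and Pach~\cite{CLP} gave exponential savings for
progression-free subsets of $\F_q^n$~\cite{EG} and for multi-colored sum-free
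sets~\cite{BCCGNSU}. Ellenberg~\cite{E} found a covering theorem for arbitrary
sumsets which contains both results. His proof applies the Croot--Lev--Pach rank
bound to a space of matrices, and then invokes a theorem of Meshulam~\cite{M} on
the lexicographically first entries of the matrices in such a space.
Petrov~\cite[\S5]{P} gave a proof in the group algebra, which is the simplest
earlier proof we know. It does without Meshulam's theorem but keeps the analysis
of leading terms.

In this note we show that the leading terms can be dropped as well. We work in
the group algebra, as Petrov does, and choose subsets of $S$ and $T$ which span
them modulo the monomials of high degree. The product rule then shows directly
that these subsets account for all but a few of the sums. The proof is
self-contained.

We begin with notation. Let $q=p^k$ with $p$ prime, put $d=(q-1)n/3$, and let
\[
m=\#\bigl\{a\in\{0,\dots,q-1\}^n : a_1+\dots+a_n\le d\bigr\}.
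\]
The bound in \cite{E} is $M(\F_q^n)=3m$. For $0<x\le 1$ we have $m\le c^n$, where
$c=x^{-(q-1)/3}(1+x+\dots+x^{q-1})$. At $x=1$ this expression has value $q$ and
positive derivative, so we may take $c<q$.

\begin{thm}[Ellenberg~\cite{E}]\label{th:main}
For any $S,T\subset\F_q^n$, one can find $S'\subset S$ and $T'\subset T$ with
\begin{itemize}
\item $|S'|+|T'|\le M(\F_q^n)$;
\item $(S'+T)\cup(S+T')=S+T$.
\end{itemize}
\end{thm}

Before the proof, we recall from \cite{E} how the earlier bounds follow.

\begin{cor}[\cite{BCCGNSU,EG}]
Suppose that $s_1,\dots,s_N,t_1,\dots,t_N\in\F_q^n$, and that $s_i+t_i=s_j+t_l$
forces $j=l=i$. Then $N\le M(\F_q^n)$. In particular, for odd $q$, a
progression-free subset of $\F_q^n$ has at most $M(\F_q^n)$ elements.
\end{cor}

\begin{proof}
The hypothesis makes the $s_i$ distinct, and likewise the $t_i$. Apply
Theorem~\ref{th:main} to these two sets. Covering $s_i+t_i$ requires $s_i\in S'$
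or $t_i\in T'$, so $N\le|S'|+|T'|$. For the last claim, let $s_i=t_i$ run through
a set with no three-term progression.
\end{proof}

We now prove the theorem. The first two paragraphs below recall a known
description of the group algebra (compare \cite[\S6]{P}); the new step is
\eqref{eq:product}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $R$ be the $\F_p$-algebra with basis $\{[x]:x\in\F_q^n\}$ and multiplication
$[x][y]=[x+y]$. For $X\subset\F_q^n$, let $\spn{X}$ be the span of
$\{[x]:x\in X\}$, so that $\dim\spn{X}=|X|$. Take an $\F_p$-basis $e_{ij}$ of
$\F_q^n$, where $1\le i\le n$ and $0\le j<k$. The elements $z_{ij}=[e_{ij}]-1$
generate $R$ and satisfy $z_{ij}^p=0$. Hence the $q^n$ monomials
$\prod z_{ij}^{a_{ij}}$ with $0\le a_{ij}<p$ span $R$, and so form a basis. Give
$z_{ij}$ degree $p^j$. (For prime $q$ this is the usual degree.) Putting
$a_i=\sum_j a_{ij}p^j$ indexes the basis monomials by
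$a\in\{0,\dots,q-1\}^n$, the degree being $a_1+\dots+a_n$.

Let $J$ be the span of the basis monomials of degree greater than $d$, and $K$
the span of those of degree greater than $2d$. Then
\begin{equation}\label{eq:JK}
\dim R/J=m,\qquad J\cdot J\subset K,\qquad \dim K\le m.
\end{equation}
The first statement is the definition of $m$. The second holds because a nonzero
product of basis monomials is a basis monomial, and degrees add. The third holds
because the involution $a_i\mapsto q-1-a_i$ turns a degree greater than $2d$ into
a degree less than $d$.

Since $\dim R/J=m$, there is a set $S_0\subset S$ of size at most $m$ such that
$\spn{S_0}$ and $\spn{S}$ have the same image in $R/J$. Choose $T_0\subset T$ in
the same way, and put $C=(S_0+T)\cup(S+T_0)$. Given $s\in S$ and $t\in T$, take
$\sigma\in\spn{S_0}$ and $\tau\in\spn{T_0}$ with $[s]-\sigma\in J$ and
$[t]-\tau\in J$. Then
\begin{equation}\label{eq:product}
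[s+t]\;=\;\underbrace{\sigma\,[t]}_{\in\,\spn{S_0+T}}
\;+\;\underbrace{([s]-\sigma)\,\tau}_{\in\,\spn{S+T_0}}
\;+\;\underbrace{([s]-\sigma)([t]-\tau)}_{\in\,K}.
\end{equation}
Thus $\spn{S+T}\subset\spn{C}+K$, and taking dimensions gives $|S+T|\le|C|+m$.

So the subset $C$ of $S+T$ misses at most $m$ sums. Write each missed sum as
$s+t$ in one way, and adjoin that $s$ to $S_0$. The resulting set $S'$, together
with $T'=T_0$, covers every sum, and $|S'|+|T'|\le 3m$.
\end{proof}

\begin{rem}
The use of large subspaces of a group algebra in this problem is due to
Petrov~\cite{P}, and the subsets he selects are, in effect, greedy choices of our
$S_0$ and $T_0$. The difference lies in showing that they work. He orders $S$,
$T$, and $S\times T$, and then orders the sums by their least representations. He
counts first and last nonzero coordinates in a subspace by Gaussian elimination,
defines an exceptional set of sums from a third subspace, and shows that any
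further uncovered sum would leave an uncancelled term in a vanishing triple
product. Identity~\eqref{eq:product} replaces all of these steps.

Conditions of the form \eqref{eq:JK} were used by Blasiak, Church, Cohn, Grochow,
and Umans~\cite[Proposition~3.2]{BCCGU} to bound the slice rank of an algebra.
A related approach to multi-colored sum-free sets, through shift operators, is
due to Luo~\cite{L}.
\end{rem}

\begin{rem}
When $S=T$ we may take $S_0=T_0$, and the proof gives $S'\subset S$ with
$S'+S=S+S$ and $|S'|\le 2m$. This improvement on the bound $3m$ of
\cite[Corollary~2]{E} also follows from \cite[\S5]{P}.
\end{rem}

We close with a supplement, which the proof above does not need. Ellenberg asked
in \cite{E} for a statement and proof of Theorem~\ref{th:main} that treat the
three variables of $s+t+u=0$ symmetrically. An exchange argument in $R/J$
provides one. Given $S,T,U\subset\F_q^n$, regarded as three disjoint copies, call
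$(s,t,u)\in S\times T\times U$ a \emph{solution} if $s+t+u=0$.

\begin{thm}\label{th:sym}
One can mark at most $m$ elements in each of $S$, $T$, and $U$ so that every
element which occurs in a solution occurs in a solution with a marked entry.
\end{thm}

To recover Theorem~\ref{th:main}, take $U=-(S+T)$. If $S_0,T_0,U_0$ are the
marked sets, then every sum outside $(S_0+T)\cup(S+T_0)$ lies in $-U_0$, and we
finish as before.

\begin{proof}
Mark sets $S_0,T_0,U_0$ which give bases for the images of
$\spn{S},\spn{T},\spn{U}$ in $R/J$. Choose them to minimize the number of pairs
of marked elements that occur together in a solution. Suppose the conclusion
fails. By symmetry, we may assume there is a solution $(s,t,u)$ such that no
solution containing $u$ has a marked entry.

Take $\sigma\in\spn{S_0}$, $\tau\in\spn{T_0}$, and $\rho\in\spn{U_0}$ congruent
modulo $J$ to $[s]$, $[t]$, and $[u]$. No basis monomial has degree greater than
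$3d$, so
\[
([s]-\sigma)([t]-\tau)([u]-\rho)=0.
\]
The term $[s][t][u]=[0]$ must cancel, so the expansion contains a nonzero term
coming from another solution $(s',t',u')$. Distinct solutions differ in at least
two places, so at least two of $s',t',u'$ are marked. By the choice of $u$ we
have $u'\ne u$, so $u'$ is marked and $[u']$ has nonzero coefficient in $\rho$.
Replacing $u'$ by $u$ in $U_0$ therefore gives another basis. This destroys at
least one of the pairs being counted and creates none, contradicting minimality.
\end{proof}

\end{document}
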